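\documentclass{article}
\usepackage[american]{babel}
\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Hom{{\rm Hom}}
\def\Ad{{\rm Ad}}
\def\Obs{{\rm Obs}}
\def\Eff{{\rm Eff}}
\def\Asph{{\rm Asph}}
\def\pr{\noindent{\bf Proof.}\quad}
\def\fin{\hfill$\square$\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}
\title{The obstruction classes of finite dimensional crossed modules
of Lie algebroids and Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lifting a $K$-principal bundle on a manifold $M$ to an extension of $K$ by a
connected abelian group $Z$ is obstructed by a class in $H^3(M,\pi_1(Z))$.
For central extensions, Laurent-Gengoux and Wagemann proved that its real
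image is Neeb's Lie algebraic obstruction class. We extend this identity to
twisted coefficients and show that, for finite dimensional $K$, both sides are
a cup product of classes of degrees one and two with values in flat bundles.
We then determine exactly, on every manifold, which integral classes are
obstructions for a finite dimensional $K$. We also solve the corresponding
problems for crossed modules of Lie algebroids and for bundle gerbes with
compact fibres. The three answers are different.
\end{abstract}

\section*{Introduction}

Every class in the third cohomology of a Lie algebra comes from a crossed
module, but not always from a finite dimensional one. Hochschild \cite{Hoch1}
found the dividing line. In characteristic zero, the finite dimensional ones
give exactly the {\it effaceable} classes, those which die when the
coefficients are embedded in a suitable finite dimensional module. We draw
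here the corresponding line for principal bundles.

Consider a $K$-principal bundle $P$ on $M$ and a central extension $\hat K$ of
$K$ by $Z={\mathfrak z}/\Gamma$. The bundle lifts to $\hat K$ if and only if a
class $[\omega_{\rm grp}]\in H^3(M,\Gamma)$ vanishes. Neeb \cite{Neeb}
constructed an infinitesimal obstruction
$[\omega_{\rm alg}]\in H^3(M,{\mathfrak z})$. He asked whether it is a full
obstruction, which classes occur, and how it relates to gerbes. The main
theorem of Laurent-Gengoux and Wagemann \cite[theorem 2]{LW} says that
$[\omega_{\rm alg}]$ is the real image of $[\omega_{\rm grp}]$. It does not
say what values the two classes take. For $Z=U(1)$, the projective unitary
group of a Hilbert space realizes every integral class, so that this is a
question about finite dimensional groups. It is raised again in
\cite[section 5]{LW}.

The answers given so far are partial. By a theorem of Serre \cite{Grot}, every
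torsion class on a finite complex occurs. Neeb, Wagemann and Wockel \cite{NWW}
computed $[\omega_{\rm grp}]$ on $\pi_3(M)$, where it is zero for finite
dimensional $K$. Murray and Stevenson \cite{MS} and Biswas and Upmeier
\cite{BU} proved vanishing theorems for the real class. The closest work is
that of Roberts \cite{Rob}, who allows infinitely many components and gives
sufficient conditions on $\pi_1(M)$ and $\pi_0(K)$ for the obstruction to be
torsion. Some condition is needed: Brylinski \cite[section 4.1]{Bryl} realizes
products of integral classes of degrees one and two with $K=\Z\times U(1)$.

We give a necessary and sufficient condition. First, the classes of finite
rank crossed modules over an arbitrary Lie algebroid are exactly the
effaceable ones (theorem \ref{alg}). Next, the identity of \cite{LW} remains
true when $\pi_0(K)$ acts on $Z$ (theorem \ref{comp}). For finite dimensional
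$K$ it therefore becomes
$$[\omega_{\rm grp}]_\R\,=\,[\omega_{\rm alg}]\,=\,a\cup b,$$
where $a$ and $b$ have degrees one and two and take values in flat bundles.
One might hope that every integral class of this form is an obstruction, but
this is false, even up to multiples. The correct statement is our main result
(theorem \ref{main}): {\it a class is the obstruction of a finite dimensional
problem if and only if, after a primitive embedding of $\Gamma$ into a local
system of lattices, it is the sum of a torsion class and of a class of the
group $\pi_1(M)$ which is effaceable over $\R$.}

In section 6 we work out this condition in several cases. On closed
$3$-manifolds, and on compact manifolds with virtually polycyclic fundamental
group, it says that the necessary condition of \cite{NWW} is sufficient. In
section 7 we determine the classes of bundle gerbes with compact fibres. The
appendix contains three lemmas on compact groups used for theorem \ref{main}.

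\section{The Atiyah sequence}

In this section, we fix notation and define the lifting problem.

Throughout, $M$ is a connected, second countable, finite dimensional manifold
with universal covering $\tilde M$ and fundamental group $\pi$. Its cohomology
need not be finitely generated. We identify $\pi$-modules with local systems,
and write
$$\iota^*:H^*(\pi,-)\to H^*(M,-)$$
for the map induced by $M\to B\pi$. A {\it lattice} is a $\pi$-module which is
free of finite rank over $\Z$. The index $\R$ denotes the passage to real
coefficients. The identity component of a Lie group $G$ is written $G_0$;
finite dimensional Lie groups may have countably many components.

\begin{defi}
A lifting problem on $M$ consists of a $K$-principal bundle $P$ on $M$ and an
extension of Lie groups
$$1\to Z\to\hat K\to K\to1,$$
where $Z={\mathfrak z}/\Gamma$ is the quotient of a vector space by a discrete
subgroup and is central in $\hat K_0$. The problem is finite dimensional if
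$\hat K$ is.
\end{defi}

Infinite dimensional groups are modeled on locally convex spaces, with
${\mathfrak z}$ complete and $\hat K\to K$ a smooth principal bundle. The
group $\pi_0(K)$ acts on $Z$. Through the monodromy $\pi\to\pi_0(K)$ of the
covering $P/K_0$, the groups $Z$, ${\mathfrak z}$ and $\Gamma$ become
$\pi$-modules. For central extensions, the case of \cite{LW}, these modules
are trivial. We need the twisted case even to prove our results on central
extensions.

The group $K$ acts on the Lie algebra $\hat{\mathfrak k}$. With
$\widehat{\Ad}(P)=P\times_K\hat{\mathfrak k}$, the Atiyah sequence of $P$
prolongs to
\begin{equation}\label{atiyah}
0\to\tilde M\times_\pi{\mathfrak z}\to\widehat{\Ad}(P)\to TP/K\to TM\to0.
\end{equation}
A connection on $P$ induces a covariant derivative $\nabla$ on
$\widehat{\Ad}(P)$. Lift its curvature to an $\widehat{\Ad}(P)$-valued
$2$-form $\Omega$. Then $\omega_{\rm alg}=\nabla\Omega$ is a closed
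${\mathfrak z}$-valued $3$-form, and
$[\omega_{\rm alg}]\in H^3(M,{\mathfrak z})$ is {\it Neeb's class}. In the
central case it is the class $[\omega_{\rm top\,\,alg}]$ of \cite{Neeb}, see
\cite[theorem 1]{LW}.

\section{Effaceable classes}

Let $A$ be a Lie algebroid on $M$. An {\it $A$-module} is a vector bundle of
finite rank with a representation of $A$, and an {\it embedding} is a
fibrewise injective morphism of modules. The $TM$-modules are the finite
dimensional real representations of $\pi$, and $H^*(TM,V)=H^*(M,V)$.

\begin{defi}
A class in $H^n(A,V)$ is effaceable if some embedding $V\to E$ sends it to
zero in $H^n(A,E)$. We use the same word for classes in $H^n(\pi,V)$, with $V$
and $E$ finite dimensional real representations.
\end{defi}

\begin{lem}\label{cup}
\begin{itemize}
\item[(1)] A class in $H^n(A,V)$ is effaceable if and only if it equals
$a\cup b$ for some module $W$, some $a\in H^1(A,\Hom(W,V))$ and some
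$b\in H^{n-1}(A,W)$.
\item[(2)] For each $y\in H^1(A,U\otimes V)$, there is an embedding $V\to E$
which sends $y$ to zero in $H^1(A,U\otimes E)$.
\end{itemize}
Part (2) and the ``if'' in part (1) also hold for the cohomology of $M$ with
values in lattices, $E$ being then a lattice.
\end{lem}

\pr Extensions $0\to V\to E\to W\to0$ are classified by $H^1(A,\Hom(W,V))$,
and the connecting homomorphism is the cup product with the extension class.
The long exact sequence gives (1). For (2), take $W=U^*$ and the extension
with class $y$. After tensoring with $U$, the connecting homomorphism sends
${\rm id}\in H^0(A,U\otimes U^*)$ to $y$. The same arguments apply to
lattices.\fin

\section{Crossed modules of Lie algebroids}

In this section, $A$ is any Lie algebroid on $M$, transitive or not, and all
bundles have finite rank.

\begin{defi}
A crossed module with cokernel $A$ and kernel $V$ is an exact sequence of Lie
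algebroids
$$0\to V\to L\stackrel{\mu}{\to}B\stackrel{p}{\to}A\to0$$
with a representation $\rho$ of $B$ on $L$ by derivations, such that
$\mu(\rho(X)l)=[X,\mu l]$ and $\rho(\mu l)l'=[l,l']$. We require the pair
$(L,V)$ to be locally trivial as a bundle of Lie algebras with an ideal.
\end{defi}

For transitive $A$, local triviality follows by parallel transport. The ideal
$V$ is central, so it is an $A$-module. Choose a linear section $\sigma$ of
$p$ and $\Omega\in C^2(A,L)$ with
$$\mu\Omega(X,Y)=[\sigma X,\sigma Y]-\sigma[X,Y].$$
The covariant derivative $\omega$ of $\Omega$ with respect to
$\rho\circ\sigma$ is a $V$-valued cocycle, and $[\omega]\in H^3(A,V)$ is the
class of the crossed module, cf.\ \cite[ch.~7]{Mack}. For (\ref{atiyah}), it
is Neeb's class.

\begin{theo}\label{alg}
A class in $H^3(A,V)$ is the class of a crossed module if and only if it is
effaceable.
\end{theo}

\pr Suppose that $c=a\cup b$, where $a$ is the class of
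$0\to V\to E\to W\to0$. Let $B=A\oplus W$ be the abelian extension of $A$
defined by a cocycle representing $b$. Let $L=E$, with zero bracket and with
$B$ acting through $A$, and let $\mu$ be the map $E\to W\subset B$. This is a
crossed module. Here $\Omega$ is a lift of the cocycle to $E$, so that
$[\omega]=[d\Omega]=a\cup b$. For Lie algebras this construction is in
\cite{Wage}.

Conversely, let a crossed module be given, and put $N=\ker p$. Choose
$\tau\in C^1(B,L)$ with $\mu\tau={\rm id}-\sigma p$, and set
$$\Theta=d\tau-\tfrac12[\tau,\tau],\qquad \xi=\Theta+p^*\Omega\in C^2(B,L).$$
Writing $\nu=\mu\tau$, we have
\begin{eqnarray*}
\mu\Theta(X,Y)&=&[X,\nu Y]+[\nu X,Y]-\nu[X,Y]-[\nu X,\nu Y]\\
&=&\sigma[pX,pY]-[\sigma pX,\sigma pY].
\end{eqnarray*}
Hence $\xi$ has values in $V$. The operator $d-[\tau,\cdot\,]$ is the
covariant derivative for $\rho\circ\sigma\circ p$. It kills $\Theta$ by the
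Bianchi identity, it sends $p^*\Omega$ to $p^*\omega$, and it equals $d$ on
$V$-valued cochains. Thus
\begin{equation}\label{trans}
d\xi=p^*\omega.
\end{equation}

For an $A$-module $U$, filter $C^*(B,U)$ by the powers of the ideal generated
by $p^*C^1(A,\R)$. The differential on the graded complex is the fibrewise
Chevalley--Eilenberg differential of $N$, which has constant rank. We obtain
the Hochschild--Serre spectral sequence
$${\sf E}_2^{r,q}(U)=H^r(A,{\cal H}^q\otimes U),$$
where ${\cal H}^q$ is the $A$-module with fibres $H^q(N_m,\R)$, cf.\
\cite[section 7.4]{Mack}. It is natural in $U$ and compatible with products.
By (\ref{trans}), $\xi$ defines an element
$$x\in{\sf E}_3^{0,2}(V)\subset H^0(A,{\cal H}^2\otimes V)$$
such that $d_3x$ is represented by $[\omega]$.

We now consider the powers of $x$, as Gotay, Lashof, \'Sniatycki and Weinstein
\cite{GLSW} do for fibrations over a simply connected base. The power $x^j$ is
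an invariant section of ${\cal H}^{2j}\otimes S^jV$. On $N$ we have
$\xi(n,n')=[\tau n,\tau n']-\tau[n,n']$, so $x(m)$ is the class of the central
extension $L_m\to N_m$. By local triviality, each $x^j$ vanishes either
everywhere or nowhere. Since $N$ has finite rank, there is a least $k\geq1$
with $x^k=0$. Then $0=d_3(x^k)=k\,x^{k-1}d_3x$, which means that
$$x^{k-1}[\omega]=d_2y\qquad\mbox{for some }
y\in H^1(A,{\cal H}^{2k-1}\otimes S^kV).$$
By lemma \ref{cup}(2), some embedding $S^kV\to E$ kills $y$. By naturality, it
kills $d_2y$. Therefore $[\omega]$ is killed by the morphism
$$V\to{\cal H}^{2k-2}\otimes S^kV\to{\cal H}^{2k-2}\otimes E,
\qquad v\mapsto x^{k-1}v.$$
This is an embedding, because $x^{k-1}$ vanishes nowhere and the symmetric
algebra of $V_m$ is an integral domain.\fin

Over a point, this is Hochschild's theorem. For $A=TM$ and $V$ the centre of
$L$, the class $[\omega]$ is the {\it Mackenzie obstruction} of the coupling
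induced by $\rho$. Gasimov \cite{Gas} showed that these obstructions form a
linear subspace of $H^3(M,V)$.

\begin{rem}\rm
Mishchenko and Nguyen \cite{MN} conjectured that the Mackenzie obstruction is
always zero. An infinitesimal form of Brylinski's example shows that it is
not. On $S^1\times S^2$, take a Hermitian line bundle $\ell$ with a unitary
connection of curvature $i\eta$, where $\int_{S^2}\eta\neq0$. Let
$L=\ell\oplus\R u\oplus\R z$, the only nonzero brackets being $[u,v]=iv$ for
$v\in\ell$. Its centre is $\R z$. Extend the connection by $\nabla z=0$ and
$\nabla u=dt\otimes z$, where $dt$ is the angle form of $S^1$. Then $\nabla$
preserves the bracket and has curvature ${\rm ad}(\eta\otimes u)$, so it
defines a coupling. The obstruction
$\nabla(\eta\otimes u)=(\eta\wedge dt)\otimes z$ is not exact.
\end{rem}

\section{Crossed modules of Lie groupoids}

We return to a lifting problem. Fix a good cover ${\cal U}=\{U_i\}$ of $M$.
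Twisted \v Cech cochains are always written in the trivialization over their
first index. Lift the transition functions $g_{ij}$ of $P$ to smooth maps
$\hat g_{ij}:U_{ij}\to\hat K$, and define $h_{ijk}$ by
$$\hat g_{ij}\hat g_{jk}=h_{ijk}\,\hat g_{ik}.$$
Then $h$ is a cocycle with values in the sheaf $\underline Z$ of smooth
sections of $\tilde M\times_\pi Z$. Since the sheaf
$\underline{\mathfrak z}$ is fine, we get a class
$$[\omega_{\rm grp}]=[h]\in H^2(M,\underline Z)\cong H^3(M,\Gamma).$$
For the same reason, $\underline Z$ is acyclic on contractible open sets, so
${\cal U}$ computes its cohomology. The class vanishes if and only if $P$
lifts to $\hat K$. In the central case, it is the class of the crossed module
of Lie groupoids
$$P\times_K\hat K\to(P\times P)/K,$$
and every crossed module with kernel $M\times Z$ and cokernel $M\times M$ has
this form \cite[proposition 1]{LW}. As in \cite{LW}, we consider no other
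cokernels on the groupoid side.

The next statement extends \cite[theorem 2]{LW} to twisted coefficients. The
proof adapts the computation made there; see also \cite{Gomi}, and \cite{HMSV}
for lifting gerbes of non-central abelian extensions.

\begin{theo}\label{comp}
For every lifting problem, $[\omega_{\rm alg}]$ is the image of
$[\omega_{\rm grp}]$ under $H^3(M,\Gamma)\to H^3(M,{\mathfrak z})$.
\end{theo}

\pr Write $g\cdot\theta=\Ad(g)\theta-dg\,g^{-1}$. The local connection forms
satisfy $\theta_i=g_{ij}\cdot\theta_j$. Lift them to
$\hat{\mathfrak k}$-valued forms $\hat\theta_i$, with curvatures $\hat R_i$,
and let $\Omega_i$ be the local expression of $\Omega$. The forms
$$\alpha_{ij}=\hat\theta_i-\hat g_{ij}\cdot\hat\theta_j,\qquad
\beta_i=\Omega_i-\hat R_i$$
have values in ${\mathfrak z}$. Let $\delta$ be the \v Cech differential.
Applying both sides of $\hat g_{ij}\hat g_{jk}=h_{ijk}\hat g_{ik}$ to
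$\hat\theta_k$ gives
$$\hat\theta_i-\alpha_{ij}-\Ad(g_{ij})\alpha_{jk}
=\hat\theta_i-\alpha_{ik}-d\log h_{ijk},$$
that is, $\delta\alpha=d\log h$. Taking curvatures in
$\hat g_{ij}\cdot\hat\theta_j=\hat\theta_i-\alpha_{ij}$ gives
$\Ad(g_{ij})\hat R_j=\hat R_i-d\alpha_{ij}$, so that $\delta\beta=d\alpha$.
The Bianchi identity $\nabla\hat R_i=0$ gives $d\beta_i=\omega_{\rm alg}$.

Lift $h$ to a ${\mathfrak z}$-valued cochain $l$. Then $\delta l$ is a
$\Gamma$-valued cocycle representing $[\omega_{\rm grp}]$, and
$$dl=\delta\alpha,\qquad d\alpha=\delta\beta,\qquad d\beta=\omega_{\rm alg}.$$
These equations say that $\delta l$ corresponds to $\omega_{\rm alg}$ under
the \v Cech--de Rham isomorphism, whose sign we normalize in this way.\fin

\begin{cor}\label{product}
For a finite dimensional lifting problem, there are a finite dimensional
representation $W$ of $\pi$ and classes $a\in H^1(M,\Hom(W,{\mathfrak z}))$,
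$b\in H^2(M,W)$ such that
$$[\omega_{\rm grp}]_\R=[\omega_{\rm alg}]=a\cup b\quad\mbox{in }
H^3(M,{\mathfrak z}).$$
In particular, Neeb's class is zero if $H^1(\pi,U)=0$ for all finite
dimensional real representations $U$.
\end{cor}

\pr Combine theorems \ref{alg} and \ref{comp} with lemma \ref{cup}, and recall
that $H^1(M,U)=H^1(\pi,U)$.\fin

The last hypothesis holds for finite groups. By a theorem of Margulis
\cite[ch.~IX]{Marg}, it also holds for discrete subgroups of finite covolume
in connected linear simple Lie groups of real rank at least two. Unlike the
criterion of \cite{Rob}, it puts no condition on $H_3(\pi)$.

\section{Finite dimensional structure group}

We come to the main theorem. An embedding of lattices is called
{\it primitive} if its cokernel is torsion free.

\begin{theo}\label{main}
Let $Z={\mathfrak z}/\Gamma$ be a finite dimensional connected abelian Lie
group with an action of $\pi$. For $c\in H^3(M,\Gamma)$, the following are
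equivalent.
\begin{itemize}
\item[(a)] There is a finite dimensional lifting problem with kernel the
$\pi$-module $Z$ and with $[\omega_{\rm grp}]=c$.
\item[(b)] There are a primitive embedding of lattices $j:\Gamma\to\Lambda$
and a class $\kappa\in H^3(\pi,\Lambda)$ such that $\kappa_\R$ is effaceable
and $j_*c-\iota^*\kappa$ has finite order in $H^3(M,\Lambda)$.
\end{itemize}
When they hold, one can choose $\hat{\mathfrak k}$ reductive and, if $\pi$
acts trivially on $Z$, the extension central.
\end{theo}

\pr Let $T_Z=\Gamma_\R/\Gamma$ be the maximal torus of $Z$. Steps 1 to 3 show
that (a) implies (b), and step 4 shows the converse.

\medskip\noindent{\it Step 1: reductions.} We make three changes, none of
which affects $c$.

First, replace $K$ and $\hat K$ by their fibre products with $\pi$ over
$\pi_0(K)$, and $P$ by $P\times_{P/K_0}\tilde M$. Now $\pi_0(\hat K)=\pi$ and
$P/K_0=\tilde M$.

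Second, $Z/T_Z$ is a vector group, so its sheaf is fine. We may therefore
choose the $\hat g_{ij}$ so that $h$ has values in $T_Z$. They then define a
$\hat K/T_Z$-bundle with obstruction $c$. So we may assume that $Z$ is a
torus.

Third, let $C$ be a maximal compact subgroup of $\hat K_0$. It is connected,
and it contains the central torus $Z$. By lemma \ref{normal}, the quotient of
$\hat K$ by the normalizer $\hat K'$ of $C$ is contractible, so $P$ reduces to
$\hat K'/Z$. By the same lemma, we may thus assume that $C$ is normal in
$\hat K$, and that $Q=\hat K/C$ has contractible identity component and
$\pi_0(Q)=\pi$.

\medskip\noindent{\it Step 2: the semisimple part contributes only torsion.}
Let $Z_C\supset Z$ be the centre of $C$. Let $S=[C,C]$, with Lie algebra
${\mathfrak s}$, and let $F$ be the finite group $S\cap Z_C$. Since
${\rm Aut}(Z_C)$ is discrete, $\hat K$ acts on $Z_C$ through $\pi$.

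The group ${\rm Aut}({\mathfrak s})$ is the semidirect product of the group of
inner automorphisms and a finite subgroup $O$ \cite[ch.~IX, \S4, no.~10]{Bour}.
Let $H$ be the preimage of $O$ under the adjoint action
$\hat K\to{\rm Aut}({\mathfrak s})$. Then
$$\hat K=SH,\qquad H\cap C=Z_C,\qquad H\cap S=F,\qquad H/Z_C=Q.$$
The product map $S\rtimes H\to\hat K$ is a finite covering. So we can write
$\hat g_{ij}=s_{ij}k_{ij}$, with smooth maps $s_{ij}:U_{ij}\to S$ and
$k_{ij}:U_{ij}\to H$. As $h$ commutes with $S$, the definition of $h$ gives
$$w_{ijk}:=s_{ik}^{-1}s_{ij}\,(k_{ij}s_{jk}k_{ij}^{-1})
=h_{ijk}k_{ik}(k_{ij}k_{jk})^{-1}\ \in\ S\cap H=F.$$
Hence
\begin{equation}\label{split}
k_{ij}k_{jk}=w_{ijk}^{-1}h_{ijk}\,k_{ik}.
\end{equation}
Thus $w^{-1}h$ is the obstruction cocycle for lifting the $Q$-bundle
$P_Q=P\times_KQ$ to $H$. In particular $w$ is a cocycle, and $w^{|F|}=1$.

By lemma \ref{torus}, $Z_C$ embeds equivariantly into a torus $T$ with an
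action of $\pi$. Let $\Lambda=\pi_1(T)$. Since $Z$ is a subtorus of $T$, the
embedding $j:\Gamma\to\Lambda$ is primitive. The group
$$\hat Q=(T\rtimes H)/\{(z,z^{-1}):z\in Z_C\}$$
is an extension of $Q$ by $T$, in which $T$ is centralized by $\hat Q_0$. Let
$c'\in H^3(M,\Lambda)$ be the obstruction class of the lifting problem
$(P_Q,\hat Q)$. By (\ref{split}), $j_*c-c'$ is represented by $w$, so it has
finite order.

\medskip\noindent{\it Step 3: the class $c'$ comes from $\pi$.} The group
$\pi$ is countable. Therefore the $(\dim M+4)$-skeleton of a countable model
of $B\pi$ is homotopy equivalent to a countable, locally finite, finite
dimensional simplicial complex. Let $X$ be an open regular neighbourhood of
this complex, properly embedded in a Euclidean space. Then $X$ is a manifold
with $\pi_1(X)=\pi$ and $H^3(X,-)=H^3(\pi,-)$, and $\tilde M$ is classified by
a smooth map $f:M\to X$.

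As $Q_0$ is contractible, $BQ\to B\pi$ is a weak equivalence. Hence every
principal $\pi$-covering of a manifold lifts to a $Q$-bundle, and any two
lifts are isomorphic over the covering. Let $P_X$ be a lift of $\tilde X$, so
that $f^*P_X\cong P_Q$ over $\tilde M$. Let $\kappa\in H^3(\pi,\Lambda)$ be
the obstruction class of $(P_X,\hat Q)$. Then $c'=\iota^*\kappa$. Theorems
\ref{alg} and \ref{comp}, applied on $X$, show that $\kappa_\R$ is effaceable.
This proves (b).

\medskip\noindent{\it Step 4: construction of the group.} Assume (b). Let
$\Lambda_\R\to E$ be an embedding which kills $\kappa_\R$, and put
$D=E/\Lambda$. This is a connected abelian Lie group with an action of $\pi$.
It contains $T_Z$, because $j$ is primitive. We write $D$ additively.

Let $\gamma_{ij}\in\pi$ be the transition functions of $\tilde M$, and
represent $c$ by a cocycle $h$ with values in $\underline{T_Z}$. Since
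$\kappa$ dies in $H^3(\pi,E)$, it is the image of a normalized group cocycle
$\phi:\pi\times\pi\to D$ under the connecting homomorphism. By naturality of
connecting homomorphisms, the isomorphism
$H^2(M,\underline D)\cong H^3(M,\Lambda)$ sends the class of
$\phi(\gamma_{ij},\gamma_{jk})$ to $\iota^*\kappa$, and the class of $h$ to
$j_*c$.

Let $n\geq1$ annihilate $j_*c-\iota^*\kappa$, and let now $F$ be the finite
module $\frac1n\Lambda/\Lambda$. The exact sequence
$0\to F\to\underline D\stackrel{n}{\to}\underline D\to0$ yields an $F$-valued
cocycle $w$ and smooth maps $e_{ij}:U_{ij}\to D$ with
$$h_{ijk}=\phi(\gamma_{ij},\gamma_{jk})+w_{ijk}
+e_{ij}+\gamma_{ij}e_{jk}-e_{ik}.$$
Let $H$ be the Lie group $D\times\pi$ with product
$$(e,\gamma)(e',\gamma')=(e+\gamma e'+\phi(\gamma,\gamma'),\,\gamma\gamma').$$
The maps $k_{ij}=(e_{ij},\gamma_{ij})$ satisfy
$k_{ij}k_{jk}=(h_{ijk}-w_{ijk},1)\,k_{ik}$.

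Lemma \ref{serre} provides a compact connected group $G$ with an action of
$\pi$, containing $F$ in its centre, and maps $s_{ij}:U_{ij}\to G$ with
$s_{ij}\,\gamma_{ij}(s_{jk})=w_{ijk}s_{ik}$. Let $H$ act on $G$ through $\pi$,
and identify the two copies of $F$ by setting
$$\hat K=(G\rtimes H)/\{(z,z^{-1}):z\in F\},\qquad
\hat g_{ij}=s_{ij}k_{ij}.$$
The group $D$ embeds in the centre of $\hat K_0=(G\times D)/F$, and $\hat K$
acts on it through $\pi$. The two occurrences of $w$ cancel, so that
$\hat g_{ij}\hat g_{jk}=h_{ijk}\hat g_{ik}$. Hence the $\hat g_{ij}$ define a
principal bundle with group $K=\hat K/T_Z$ and obstruction class $c$. Pushing
the extension out along $T_Z\to Z$ gives (a). The last assertion of the
theorem is clear from this construction.\fin

\begin{rem}\rm
For central extensions, the theorem also settles the case of a disconnected
$Z$ with $\pi_0(Z)$ finitely generated. Indeed $Z\cong Z_0\times\pi_0(Z)$, and
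the two factors can be treated separately, by taking quotients and products.
Every class in $H^2(M,\pi_0(Z))$ occurs: use $\R\to U(1)$ for the free part
and lemma \ref{serre} for the finite part.
\end{rem}

\section{Existence of principal bundles with given obstruction}

In this section, we take central extensions by $Z=U(1)$ and compare four
subsets of $H^3(M,\Z)$:
\begin{itemize}
\item $\Eff_\Z(M)$, the classes killed by an embedding of $\Z$ into a lattice;
\item $\Obs(M)$, the obstruction classes of finite dimensional problems;
\item $\Eff_\R(M)$, the classes with effaceable real image, that is, those
realized by crossed modules of Lie algebroids of finite rank;
\item $\Asph(M)$, the classes which vanish on $\pi_3(M)$, called aspherical in
\cite{NWW}.
\end{itemize}
Since an embedding can be multiplied by a nonzero integer, a class lies in
$\Eff_\Z(M)$ as soon as a nonzero multiple does. In particular, all torsion
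classes lie in it.

\begin{cor}\label{chain}
We have
$$\Eff_\Z(M)\subset\Obs(M)\subset\Eff_\R(M)\subset\Asph(M).$$
The first inclusion is an equality if $\pi$ has cohomological dimension at
most two. The second is an equality if $\pi_2(M)=0$.
\end{cor}

\pr Every embedding of $\Z$ into a lattice is a multiple of a primitive one,
so the first inclusion is theorem \ref{main} with $\kappa=0$. The second
follows from corollary \ref{product}. The third holds because every embedding
of flat bundles on $S^3$ splits.

If $\pi$ has cohomological dimension at most two, then $\kappa=0$ in theorem
\ref{main}, and a multiple of $j$ kills $c$.

If $\pi_2(M)=0$, then $B\pi$ is obtained from $M$ by attaching cells of
dimension at least four. So $\iota^*$ is injective in degree three for all
coefficients, and every $c\in\Asph(M)$ has the form $\iota^*\kappa$. If $c_\R$
is effaceable, injectivity shows that $\kappa_\R$ is, and theorem \ref{main}
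applies with $\Lambda=\Z$.\fin

\begin{cor}\label{asph}
Suppose that $M$ is a closed $3$-manifold, or that $M$ is compact and $\pi$ is
virtually polycyclic. Then $\Eff_\Z(M)=\Obs(M)=\Asph(M)$. In particular, for a
closed oriented $3$-manifold, $\Obs(M)$ is all of $H^3(M,\Z)$ if $\pi$ is
infinite, and zero if $\pi$ is finite.
\end{cor}

\pr We must show that $\Asph(M)\subset\Eff_\Z(M)$.

Let $M$ be a closed $3$-manifold. If it is not orientable, $H^3(M,\Z)$ is
torsion. If it is orientable and $\pi$ is finite, $\tilde M$ is a homotopy
sphere and $\Asph(M)=0$. If it is orientable and $\pi$ is infinite, some
subgroup $\pi'$ of finite index has positive first Betti number; this follows
from geometrization and Agol's theorem \cite{Agol}, see \cite{AFW}. For
$W=\Z[\pi/\pi']$, Shapiro's lemma gives $H^1(M,W^*\otimes\Q)\neq0$. By
Poincar\'e duality, after clearing denominators, there are $a\in H^1(M,W^*)$
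and $b\in H^2(M,W)$ with $a\cup b\neq0$ in $H^3(M,\Z)\cong\Z$. This class lies
in $\Eff_\Z(M)$ by lemma \ref{cup}, and hence every class does.

Now let $M$ be compact, $\pi$ virtually polycyclic and $c\in\Asph(M)$. Let
$C_*$ be the chain complex of $\tilde M$ for a finite triangulation of $M$.
Represent $c$ by an invariant map $c:C_3\to\Z$. It vanishes on cycles, because
the Hurewicz map $\pi_3(\tilde M)\to H_3(\tilde M)$ is onto. Therefore $\Z$
embeds in the finitely generated $\Z\pi$-module
$$(C_2\oplus\Z)/\{(\partial u,-c(u)):u\in C_3\},$$
in which $c$ becomes a coboundary. Divide by a submodule which is maximal
among those meeting $\Z$ trivially, and call the quotient $N$. The embedding
$\Z\to N$ kills $c$, and every nonzero submodule of $N$ meets $\Z$. It remains
to show that $N$ is a lattice.

The module $N$ is torsion free, and $V=N\otimes\Q$ is a finitely generated
essential extension of the trivial module $\Q$. By a theorem of Donkin
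\cite{Donk}, for a virtually polycyclic group and a field of characteristic
zero, every essential extension of a finite dimensional module is a union of
finite dimensional submodules. So $V$ is finite dimensional.

Let $p$ be a prime. The socle of $V\otimes\Q_p$ is $\Q_p$, since the radical
of a finite dimensional $\Q$-algebra commutes with field extensions. Suppose
that $N\otimes\Z_p$ is unbounded in $V\otimes\Q_p$. Then it contains a line.
The union of all such lines is a nonzero invariant subspace, so it contains
the socle. But $\Z\pi$ is Noetherian, so the trivial submodule $N\cap\Q$ is
cyclic. By flatness, $(N\otimes\Z_p)\cap\Q_p=(N\cap\Q)\otimes\Z_p\cong\Z_p$,
a contradiction.

Thus $N$ has bounded denominators at each prime, with respect to any basis of
$V$. Only finitely many primes occur in these denominators, because $\pi$ and
the module $N$ are finitely generated. So $N$ is a lattice.\fin

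In general, the condition in theorem \ref{main} cannot be replaced by any of
the three simpler ones.

\begin{prop}\label{strict}
Each inclusion in corollary \ref{chain} is strict for some closed manifold.
\end{prop}

\pr For the last inclusion, take a compact quotient of $SL_3(\C)/SU(3)$ by a
torsion free discrete subgroup of $SL_3(\C)$. It is aspherical, and it carries
a nonzero parallel $3$-form, so $b_3>0$. By Margulis' theorem and lemma
\ref{cup}, no nonzero real class of degree three is effaceable.

For the other two, let $\Sigma$ be $S^2$ or the $2$-torus. Let
$q:\Sigma\to\Sigma$ be a based map of degree $4$, namely the doubling map in
the case of the torus. Let $Y$ be the union along $\Sigma$ of the mapping tori
of $q$ and of the identity. Let $x,y\in\pi_1(Y)$ be the two loops traced by
the base point. The boundary $M$ of a regular neighbourhood of $Y$ in a
Euclidean space of high dimension has a $4$-connected map to $Y$. So we may
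compute on $Y$.

Let $E$ be a real representation in which $\pi_1(\Sigma)$ has finite image.
This image is normalized by $x$ and $y$, so they preserve
$E'=E^{\pi_1(\Sigma)}\cong H^2(\Sigma,E)$. With suitable orientations of the
loops, the exact sequence of the pair $(Y,\Sigma)$ gives
$$H^3(Y,E)=(E'\oplus E')/\{(xv-4v,\ yv-v):v\in E'\}.$$
The same formula holds for the trivial module $\Z$. Let $c\in H^3(Y,\Z)$ be
the class of $(0,1)$. For an invariant vector $e\in E$, the map $1\mapsto e$
kills $c$ if and only if there is $v\in E'$ with
\begin{equation}\label{eigen}
xv=4v,\qquad yv=v+e.
\end{equation}
These equations define a representation on $\R e\oplus\R v$, with
$\pi_1(\Sigma)$ acting trivially. Hence $c\in\Eff_\R(M)$.

Now let $\Lambda$ be a lattice. We use twice that a rational eigenvalue of an
automorphism of a lattice is $\pm1$. An element $g\in\pi_1(\Sigma)$ is
conjugate to $g^2$, so some power $g^m$ is unipotent on $\Lambda$. Conjugation
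by $x^{\pm1}$ preserves ${\rm End}(\Lambda)$ and doubles $\log g^m$. Hence
$g^m$ acts trivially, and $\pi_1(\Sigma)$ has finite image. So the above
applies to $E=\Lambda_\R$, where (\ref{eigen}) forces $v=0$ and then $e=0$.
Thus $c\notin\Eff_\Z(M)$.

If $\Sigma$ is the torus, $Y$ is aspherical, being a graph of aspherical
spaces with $\pi_1$-injective attaching maps. Corollary \ref{chain} then gives
$c\in\Obs(M)$. If $\Sigma=S^2$, then $\pi$ is free, and corollary \ref{chain}
shows that no nonzero multiple of $c$ lies in $\Obs(M)$.\fin

\section{Gerbes}

A bundle gerbe on $M$ consists of a surjective submersion $Y\to M$ and a
circle bundle on $Y\times_MY$ with an associative product \cite{Mur}. A class
in $H^3(M,\Z)$ is the Dixmier--Douady class of a bundle gerbe over a given $Y$
if and only if it vanishes on $Y$. Indeed, a bundle gerbe is trivial after
pullback to its own $Y$. Conversely, if a gerbe is trivialized on $Y$, the two
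induced trivializations on $Y\times_MY$ differ by a circle bundle with an
associative product.

Murray and Stevenson \cite{MS} showed that the real class vanishes if $M$ is
simply connected and $Y$ is a fibre bundle with connected finite dimensional
fibres. For fibres with finitely generated homology, our methods give the
exact answer on every $M$.

\begin{theo}\label{gerbe}
For $c\in H^3(M,\Z)$, the following are equivalent.
\begin{itemize}
\item[(a)] $c\in\Eff_\Z(M)$.
\item[(b)] $c$ is the class of a bundle gerbe over a fibre bundle whose fibre
is a closed connected manifold.
\item[(c)] $c$ is the class of a bundle gerbe over a fibre bundle whose fibre
is a connected finite dimensional manifold with finitely generated homology.
\end{itemize}
\end{theo}

\pr Assume (a). Carry out step 4 of the proof of theorem \ref{main} with
$\kappa=0$, $\phi=0$ and $E=\Lambda_\R$. Then $\hat K=\hat K_0\rtimes\pi$ with
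$\hat K_0$ compact. The bundle $Y=P/\pi$ has the closed connected fibre
$K/\pi\cong K_0$. The pullback of $P$ to $Y$ reduces to $\pi$, and hence lifts
to $\hat K$. So $c$ vanishes on $Y$, which gives (b). Clearly (b) implies (c).

Assume (c). We repeat the proof of theorem \ref{alg} in the Serre spectral
sequence of $Y\to M$. Let ${\cal H}^q$ be the integral cohomology of the
fibre, and $\bar{\cal H}^q$ its quotient by torsion. Since $c$ vanishes on
$Y$, it represents $d_3x$ for some $x\in{\sf E}_3^{0,2}$. Let $k\geq1$ be
least such that $x^k$ is torsion, say $mx^k=0$ with $m\geq1$. Then
$$mk\,x^{k-1}c=d_2y\qquad\mbox{for some }y\in H^1(M,{\cal H}^{2k-1}).$$
By lemma \ref{cup}(2), there is an embedding of lattices $\Z\to E$,
$1\mapsto e$, such that $y$ dies in $H^1(M,\bar{\cal H}^{2k-1}\otimes E)$. The
image of $y$ in $H^1(M,{\cal H}^{2k-1}\otimes E)$ then comes from a finite
module, so it is killed by some $m'\geq1$. By naturality of $d_2$, the class
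$c$ is killed by
$$\Z\to\bar{\cal H}^{2k-2}\otimes E,\qquad 1\mapsto m'mk\,x^{k-1}\otimes e.$$
This is an embedding into a lattice, since $x^{k-1}$ is not torsion.\fin

Thus $\Eff_\Z(M)$, $\Obs(M)$ and $\Eff_\R(M)$ consist of the classes realized,
respectively, by bundle gerbes with compact fibres, by finite dimensional
crossed modules of Lie groupoids, and by crossed modules of Lie algebroids of
finite rank. By proposition \ref{strict}, no two of these notions agree in
general.

\begin{appendix}

\section{Compact groups and twisted bundles}

We prove here the three lemmas used in section 5. Recall the theorem of
Cartan, Malcev and Iwasawa, in the form given in
\cite[ch.~XV, theorem 3.1]{Hoch2}. In a connected finite dimensional Lie group
$G_0$, the maximal compact subgroups are connected and conjugate. If $C$ is
one of them, $G_0/C$ is $C$-equivariantly diffeomorphic to a vector space with
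a linear action.

\begin{lem}\label{normal}
Let $G$ be a finite dimensional Lie group, $C$ a maximal compact subgroup of
$G_0$, and $G'$ the normalizer of $C$ in $G$. Then $G/G'$ and $G'_0/C$ are
contractible, and $\pi_0(G')=\pi_0(G)$.
\end{lem}

\pr The fixed point set of $C$ in $G_0/C$ is $(G'\cap G_0)/C$. It corresponds
to a linear subspace, so it is contractible. Hence $G'\cap G_0=G'_0$, and the
inclusions $C\subset G'_0\subset G_0$ are homotopy equivalences. By conjugacy,
$G=G_0G'$. Therefore $\pi_0(G')=\pi_0(G)$, and the manifold $G/G'=G_0/G'_0$ is
contractible.\fin

\begin{lem}\label{torus}
Every compact abelian Lie group with an action of $\pi$ embeds equivariantly
into a torus with an action of $\pi$.
\end{lem}

\pr By duality, we must write its character group $N$ as a quotient of a
lattice. Let $n\geq1$ annihilate the torsion of $N$. Let $\Z[N/nN]$ be the
permutation module on the finite set $N/nN$, with its natural map onto $N/nN$.
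The fibre product of $N$ and $\Z[N/nN]$ over $N/nN$ is finitely generated over
$\Z$ and maps onto $N$. It is torsion free, because $nN$ is.\fin

Serre's theorem \cite[th\'eor\`eme 1.6]{Grot} states that on a finite complex,
every torsion class in $H^3(-,\Z)$ is the obstruction to lifting some
$PU(r)$-bundle to $U(r)$. We need a twisted form of it. As before,
$\gamma_{ij}$ are the transition functions of $\tilde M$ on the good cover
${\cal U}$.

\begin{lem}\label{serre}
Let $F$ be a finite $\pi$-module and $w$ an $F$-valued $2$-cocycle on
${\cal U}$. There are a compact connected Lie group $G$ with an action of
$\pi$, an equivariant embedding of $F$ into its centre, and smooth maps
$s_{ij}:U_{ij}\to G$ such that
$$s_{ij}\,\gamma_{ij}(s_{jk})=w_{ijk}\,s_{ik}.$$
\end{lem}

\pr Let $I$ be the finite $\pi$-set $\Hom(F,U(1))$. For an integer $r$ to be
chosen, let $G=U(r)^I$, with $\pi$ permuting the factors. Embed $F$ by
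$z\mapsto(\chi(z))_{\chi\in I}$. Twisted $G$-valued cochains on ${\cal U}$ are
the same as ordinary $U(r)$-valued cochains on the finite covering
$M'=\tilde M\times_\pi I$, for the good cover by the sheets over the $U_i$. In
this way $w$ becomes a cocycle $w'$ on $M'$, with values in the $n$-th roots
of unity, where $n=|F|$.

The space $K(\Z/n,2)$ has a model with finite skeleta, and $M'$ has finite
dimension. So the class of $w'$ is pulled back from a class on a finite
complex. Apply Serre's theorem to the integral Bockstein of that class, and
pull back. We obtain a $PU(r)$-bundle on $M'$, which we may take smooth, whose
obstruction in $H^2(M',\underline{U(1)})$ is the class of $w'$. Lift its
transition functions to $U(r)$. After multiplication by a $U(1)$-valued
$1$-cochain, their obstruction cocycle is exactly $w'$. These lifts are the
required $s_{ij}$.\fin

\end{appendix}

\begin{thebibliography}{99}

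\bibitem{Agol} I. Agol, {\it The virtual Haken conjecture}, with an appendix
by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, {\it 3-manifold groups},
European Mathematical Society, 2015.

\bibitem{BU} I. Biswas, M. Upmeier, {\it Connections on central extensions,
lifting gerbes, and finite-dimensional obstruction vanishing},
arXiv:1910.10402.

\bibitem{Bour} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, chapitre IX,
Masson, 1982.

\bibitem{Bryl} J.-L. Brylinski, {\it Loop spaces, characteristic classes and
geometric quantization}, Birkh\"auser, 1993.

\bibitem{Donk} S. Donkin, {\it Locally finite representations of
polycyclic-by-finite groups}, Proc. London Math. Soc. (3) 44 (1982), 333--348.

\bibitem{Gas} V. Gasimov, {\it Hochshild's method for describing the Mackenzie
obstruction for construction of transitive Lie algebroid}, arXiv:1903.12429.

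\bibitem{Gomi} K. Gomi, {\it Connections and curvings on lifting bundle
gerbes}, J. London Math. Soc. (2) 67 (2003), 510--526.

\bibitem{GLSW} M. Gotay, R. Lashof, J. \'Sniatycki, A. Weinstein, {\it Closed
forms on symplectic fibre bundles}, Comment. Math. Helv. 58 (1983), 617--621.

\bibitem{Grot} A. Grothendieck, {\it Le groupe de Brauer I}, in: Dix expos\'es
sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem{HMSV} P. Hekmati, M. K. Murray, D. Stevenson, R. F. Vozzo, {\it The
Faddeev--Mickelsson--Shatashvili anomaly and lifting bundle gerbes},
arXiv:1112.1752.

\bibitem{Hoch1} G. Hochschild, {\it Cohomology classes of finite type and
finite dimensional kernels for Lie algebras}, Amer. J. Math. 76 (1954),
763--778.

\bibitem{Hoch2} G. Hochschild, {\it The structure of Lie groups}, Holden-Day,
1965.

\bibitem{LW} C. Laurent-Gengoux, F. Wagemann, {\it Obstruction classes of
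crossed modules of Lie algebroids and Lie groupoids linked to existence of
principal bundles}, arXiv:math/0611226.

\bibitem{Mack} K. Mackenzie, {\it General theory of Lie groupoids and Lie
algebroids}, Cambridge University Press, 2005.

\bibitem{Marg} G. A. Margulis, {\it Discrete subgroups of semisimple Lie
groups}, Springer, 1991.

\bibitem{MN} A. S. Mishchenko, L. Nguyen, {\it Some results on the Mackenzie
obstruction for transitive Lie algebroids}, arXiv:1708.02784.

\bibitem{Mur} M. K. Murray, {\it Bundle gerbes}, J. London Math. Soc. (2) 54
(1996), 403--416.

\bibitem{MS} M. K. Murray, D. Stevenson, {\it A note on bundle gerbes and
infinite-dimensionality}, arXiv:1007.4922.

\bibitem{Neeb} K.-H. Neeb, {\it Non-abelian extensions of topological Lie
algebras}, Comm. Algebra 34 (2006), 991--1041.

\bibitem{NWW} K.-H. Neeb, F. Wagemann, C. Wockel, {\it Making lifting
obstructions explicit}, arXiv:1108.5853.

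\bibitem{Rob} D. M. Roberts, {\it Many finite-dimensional lifting bundle
gerbes are torsion}, arXiv:2104.07936.

\bibitem{Wage} F. Wagemann, {\it On Lie algebra crossed modules}, Comm.
Algebra 34 (2006), 1699--1722.

\end{thebibliography}

\end{document}
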